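\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\sS}{\mathbb S}
\newcommand{\pp}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}

\title{Point potentials on spaces of constant curvature\\ by induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derezi\'nski, Ga\ss\ and Ruba computed the self-energy of a point potential on $\rr^d$, $\hh^d$ and $\sS^d$ for all $d$. For $d\geq4$ it is given by a divergent integral, and they showed that point splitting and minimal subtraction assign to it the same family of values.

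We give a short proof of this result which covers the three geometries at once. A single integration by parts expresses the integral in dimension $d+2$ through the integral in dimension $d$. The induction starts from $d=1,2$ and reproduces the exact formulas, including the anomalous terms in even dimensions. It uses neither dimensional regularization nor bilinear integrals of special functions. We also prove the accompanying theorems on the flat limit and on the shift of eigenvalues on the sphere.
\end{abstract}

\section{Introduction}

\subsection{Laplacians on spaces of constant curvature}

Let $M_d$ be the Euclidean space, the hyperbolic space of radius $R$ or the sphere of radius $R$, of dimension $d\geq1$. Its curvature is $\kappa=0$, $-R^{-2}$, resp.\ $R^{-2}$. We consider the operator
\[
H_d:=-\Delta+\lambda_d,\qquad \lambda_d:=\kappa\,\frac{(d-1)^2}{4}.
\]
Its {\em Green's function} $G_d(z;x,x')$ is the integral kernel of $(H_d-z)^{-1}$. Throughout, $z=-\beta^2$ with $\Re\beta>0$.

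$G_d$ depends only on $z$ and on the distance $r$ between $x$ and $x'$. We set
\[
s(r):=r,\quad R\sinh\frac rR,\quad\text{resp. }R\sin\frac rR,
\qquad c:=\partial_rs,\qquad t:=4s(r/2)^2 .
\]
Thus $t$ is the square of the {\em chordal distance}. For $R=1$ it equals $r^2$, $2(\cosh r-1)$, resp.\ $2(1-\cos r)$. The volume element in polar coordinates is $v_d\,\dd t$, where
\begin{equation}\label{geom}
v_d=\tfrac12|\sS^{d-1}|s^{d-2},\qquad \dd t=2s\,\dd r,\qquad
s^2=t-\tfrac{\kappa}4t^2,\qquad c=1-\tfrac\kappa2t .
\end{equation}

\subsection{Point potentials}

A point potential at $x_0$ is described by the function
\begin{equation}\label{krein}
G_d(z;x,x')+\frac{G_d(z;x,x_0)\,G_d(z;x_0,x')}{\gamma(z)+\Sigma_d(z)} .
\end{equation}
The denominator is called the {\em full self-energy}. The resolvent identity requires its derivative to be $-\int G_d^2\,v_d\,\dd t$. This integral converges only for $d\leq3$. In \cite{DGR} it is interpreted in two ways.

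In {\em point splitting} one replaces it by
\[
\int G_d(z;x,y)G_d(z;y,x_0)\,\dd y=\partial_zG_d(z;x,x_0),
\]
and differentiates in $z$ until the limit $x\to x_0$ exists.

In {\em minimal subtraction} one uses the {\em generalized integral} of Hadamard and Riesz in the variable $t$. Suppose that, as $t\searrow0$, a function $f$ equals a linear combination of $1$, $\ln t$ and negative powers of $t$, up to $o(1)$. We denote the coefficient of $1$ by $[f]_0$. Then the generalized integral is
\begin{equation}\label{sigma}
\sigma_d(z):=[J_d]_0,\qquad J_d(t):=\int_t^{t_{\max}}G_d^2\,v_d\,\dd t',
\end{equation}
where $t_{\max}=4R^2$ on the sphere and $t_{\max}=\infty$ otherwise.

Both methods lead to the {\em reference self-energy}
\begin{equation}\label{Sigma}
\Sigma_d:=C_dP_d\Psi_d,\qquad C_d:=\frac1{(4\pi)^{d/2}\Gamma(\frac d2)},
\end{equation}
whose remaining factors are as follows. $P_d$ is the polynomial defined by
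\[
P_1=P_2=1,\qquad P_{d+2}=(z-\lambda_d)P_d .
\]
Let $\theta:=\coth\pi\beta R$ on the sphere and $\theta:=1$ otherwise. For odd $d$ we set $\Psi_d:=-\pi\theta/\beta$. For even $d$, with $\psi=\Gamma'/\Gamma$,
\[
\Psi_d:=\begin{cases}
2\ln\beta,&\kappa=0,\\
\psi(\frac{d-1}2+\beta R)+\psi(\frac{3-d}2+\beta R)-2\ln R,&\kappa<0,\\
\psi(\frac{d-1}2+\ii\beta R)+\psi(\frac{d-1}2-\ii\beta R)-2\ln R,&\kappa>0.
\end{cases}
\]
We write $N:=\max(0,\lfloor\frac{d-2}2\rfloor)$ and $\mu_j:=\lambda_{2j+2}=\kappa(j+\frac12)^2$. Explicitly,
\begin{align*}
\Sigma_1&=-\frac{\theta}{2\beta},\\
\Sigma_d&=\pi C_d\,\theta\beta\prod_{k=1}^{N}(z-\kappa k^2),&&\text{odd }d\geq3,\\
\Sigma_d&=C_d\Psi_d\prod_{j=0}^{N-1}(z-\mu_j),&&\text{even }d .
\end{align*}

The following theorem is the main result of \cite{DGR}.

\begin{theorem}\label{thm:main}
Let $d\geq1$.
\begin{enumerate}
\item For every integer $n>\frac{d-2}2$ we have
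$\lim_{r\to0}\partial_z^nG_d=-\partial_z^n\Sigma_d$.
\item The integrand $G_d^2v_d$ is the sum of an integrable function and finitely many non-integrable powers of $t$. The coefficients of these powers are polynomials in $z$ of degree $<N$.
\item For odd $d$ we have $\sigma_d=-\partial_z\Sigma_d$. For even $d$,
\begin{equation}\label{even}
\sigma_d=-\partial_z\big(\Sigma_d-C_dP_d\ln4\big)+C_d\,\pi_d,
\end{equation}
where $\pi_d$ is the following polynomial of degree $<N$:
\[
\pi_d:=P_d\Bigg(\sum_{0\leq j<N}\frac{\psi(1+j)+\psi(N-j)}{z-\mu_j}
-\sum_{0\leq j<l<N}\frac{\kappa(2l+1)}{(z-\mu_j)(z-\mu_l)}\Bigg).
\]
\end{enumerate}
\end{theorem}

By part 1 with $n=N+1$, point splitting yields the family $\gamma+\Sigma_d$, where $\gamma$ is a polynomial of degree $\leq N$. By part 3, every antiderivative of $-\sigma_d$ belongs to this family. By part 2, any other linear extension of the integral changes $\sigma_d$ by a polynomial of degree $<N$, and so leads to the same family.

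In even dimensions we follow \cite{DGR} in writing the full self-energy as
\[
\eta+\Sigma_d^\varepsilon,\qquad \Sigma_d^\varepsilon:=C_dP_d(\Psi_d-2\varepsilon),\qquad \deg\eta<N.
\]
By the {\em parameters} of the potential we mean $\gamma$ for odd $d$ and $(\varepsilon,\eta)$ for even $d$. They are real and do not depend on $R$.

\subsection{Flat limit}

The superscript $0$ will mark Euclidean quantities.

\begin{theorem}\label{thm:flat}
Fix $\delta>0$. Let $\kappa\neq0$, $|\arg\beta|\leq\frac\pi2-\delta$ and $|\beta|R\to\infty$.
\begin{enumerate}
\item Uniformly for $r>0$ on the hyperbolic space, and for $0<r\leq(\pi-\delta)R$ on the sphere,
\begin{equation}\label{flatG}
G_d=\Big(\frac r{s(r)}\Big)^{\frac{d-1}2}G_d^0\,\Big(1+\cO\big(\tfrac1{\beta R}\big)\Big)
=G_d^0\,\Big(1+\cO\big(\tfrac1{\beta R}\big)+\cO\big(\tfrac rR\big)\Big).
\end{equation}
\item For odd $d$ we have $\Sigma_d=\Sigma_d^0\big(1+\cO(\frac1{\beta R})\big)$. For even $d$,
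\[
\Sigma_d^\varepsilon=C_dz^N\Big(2\ln\beta-2\varepsilon+\cO\big(\tfrac1{\beta R}\big)\Big)\Big(1+\cO\big(\tfrac1{\beta R}\big)\Big).
\]
\item Fix the parameters, and a point $z$ where the Euclidean full self-energy is nonzero. Suppose that, as $R\to\infty$, the mutual distances of $x,x',x_0\in M_d$ converge to those of three distinct points of $\rr^d$. Then \eqref{krein} converges to its Euclidean counterpart at these points.
\end{enumerate}
\end{theorem}

In \cite{DGR} the even case of part 2 is stated with a purely relative error. That form follows from ours except at $\beta=\e^\varepsilon$. This value has to be excluded, because the Euclidean expression vanishes there.

\subsection{Poles on the sphere}

On the sphere $H_d$ has the eigenvalues $\omega^2/R^2$, where $\omega=l+\frac{d-1}2$ and $l=0,1,\dots$. Let $m_l$ be their multiplicities, and let $\rho_l:=m_l/|\sS^d|$. We will see that, with $P_d$ taken at $R=1$,
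\begin{equation}\label{rho}
\rho_l=2C_dP_d(\omega^2)\quad(\text{odd }d\geq3),\qquad
\rho_l=2\omega C_dP_d(\omega^2)\quad(\text{even }d).
\end{equation}

\begin{theorem}\label{thm:poles}
Let $M_d$ be the sphere.
\begin{enumerate}
\item The residue of \eqref{krein} at $\omega^2/R^2$ is minus an orthogonal projection of rank $m_l-1$. The other poles are the zeros of the full self-energy. At a simple zero the residue has rank one. For $d\leq3$ real zeros are simple, and the residue is minus an orthogonal projection.
\item If $d$ is odd and $\gamma=0$, the zeros are $(l+\frac12)^2/R^2$, $l=0,1,\dots$. If $d$ is even and $\eta=0$, then $\mu_0,\dots,\mu_{N-1}$ are among the zeros.
\item Fix $l$ and the parameters. Let $\nu$ be the order of vanishing of $\gamma$, resp.\ $\eta$, at $0$. For large $R$ there is a simple real zero $E_l$, which satisfies
\begin{align*}
E_l&=\frac{(l+\frac12)^2}{R^2}\Big(1+\frac{4\gamma}{\pi R}+\cO\big(\tfrac{\gamma^2}{R^2}\big)\Big),&&d=1;\\
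E_l&=\frac{\omega^2}{R^2}-\frac{\rho_l}{R^d\gamma(\omega^2/R^2)}+\cO(R^{2-2d+4\nu}),&&\text{odd }d\geq3,\ \gamma\neq0;\\
E_l&=\frac{\omega^2}{R^2}+\frac{\omega}{R^2\ln(\e^\varepsilon R)}+\cO\Big(\frac1{R^2\ln^2(\e^\varepsilon R)}\Big),&&\text{even }d,\ \eta=0;\\
E_l&=\frac{\omega^2}{R^2}-\frac{\rho_l}{R^d\eta(\omega^2/R^2)}+\cO(R^{2-2d+4\nu}\ln R),&&\text{even }d,\ \eta\neq0.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Comparison with the literature}

The three theorems are due to Derezi\'nski, Ga\ss\ and Ruba \cite{DGR}; see also their summary \cite{DGRshort}. Our contribution is the proof.

In \cite{DGR} each geometry is treated separately, and the generalized integrals are taken from the companion paper \cite{DGRint}. There one first evaluates integrals of products of Macdonald or Gegenbauer functions at two energies, using Green's identity and connection formulas. These are continued to complex $d$. In even dimensions one then extracts the finite part at a pole and corrects it by an anomalous term, and the two energies are merged by the de l'H\^opital rule. We know of no other derivation of \eqref{even} in the curved cases. Below, these steps are replaced by the recursion \eqref{key}, and no result of \cite{DGR,DGRint} is used.

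Several of our ingredients are old. The relation between dimensions $d$ and $d+2$ is known for heat kernels as Millson's formula \cite{DM,YZ}, and appears for hyperbolic resolvents in \cite{IOM}. Recursions for diagonal values of heat kernels and zeta functions can be found in \cite{BCVZ}. Lowering the order by an integration by parts is the textbook way to normalize associated Legendre functions \cite[Chapter XV]{WW}. What we add is that this integration by parts also works for the divergent integrals. Its boundary term supplies the whole anomaly.

The idea of reading point splitting off the expansion of $G_d$ at the diagonal comes from \cite{DGR}, as does the computation of the residue in Theorem~\ref{thm:poles}. The flat limit of $G_d$ is studied in \cite{CDD}, and in \cite{DGRint} by means of integral representations. We also use an integral representation, of the classical Mehler--Dirichlet type, written so that one estimate serves both curved spaces.

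\subsection{Strategy of the paper}

In Section~\ref{sec:green} we derive the recursion for $G_d$ and the expansion at $t=0$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:self}. Sections~\ref{sec:flat} and~\ref{sec:poles} contain the proofs of Theorems~\ref{thm:flat} and~\ref{thm:poles}, and are independent of one another. The classical facts about special functions that we need are stated in Appendix~\ref{app}.

\section{Green's functions}\label{sec:green}

\subsection{Raising the dimension}

A prime will denote $\partial_t$. By \eqref{geom}, the equation $(H_d-z)G_d=0$ away from the diagonal reads
\begin{equation}\label{radial}
4s^2G_d''+2dc\,G_d'=(\lambda_d-z)G_d .
\end{equation}
Green's function is the unique solution with the following two properties. First, its {\em flux}
\[
\Phi_d:=-|\sS^{d-1}|s^{d-1}\partial_rG_d=-2|\sS^{d-1}|s^dG_d'
\]
tends to $1$ as $t\to0$. Second, it is square integrable near infinity, resp.\ smooth at the antipode.

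We start from the classical formulas for $d=1,2$ (see e.g.\ \cite{CDD}). Let $\chi:=1-\kappa t/4$, and let $\mathcal F$ be the hypergeometric function defined in Appendix~\ref{app}. Then
\[
G_1=\frac{\theta\cosh\beta r-\sinh\beta r}{2\beta},\qquad
4\pi G_2=\begin{cases}
2K_0(\beta r),&\kappa=0,\\
\chi^{-\frac12-\beta R}\mathcal F(\frac12+\beta R,\frac12+\beta R;\chi^{-1}),&\kappa<0,\\
\mathcal F(\frac12+\ii\beta R,\frac12-\ii\beta R;\chi),&\kappa>0.
\end{cases}
\]
By \eqref{Flog} and \eqref{Klog}, near $t=0$ we have
\begin{equation}\label{base}
G_1=A_1+B_1\sqrt t,\qquad G_2=A_2+B_2\ln t,
\end{equation}
where $A_i,B_i$ are jointly analytic in $t$ and $z$. Their values at $t=0$ are
\begin{equation}\label{base0}
A_1=-\Sigma_1,\quad B_1=-\tfrac12,\quad
A_2=-C_2\big(\Psi_2-\ln4-2\psi(1)\big),\quad B_2=-C_2 .
\end{equation}

\begin{lemma}\label{lem:raise}
For all $d\geq1$,
\begin{equation}\label{three}
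G_d'=-\pi G_{d+2},\qquad \Phi_d=2d\,v_{d+2}G_{d+2},\qquad \Phi_d'=(z-\lambda_d)v_dG_d .
\end{equation}
Moreover, $G_d\Phi_d\to0$ as $t\to t_{\max}$.
\end{lemma}

\begin{proof}
Define $G_3,G_4,\dots$ by the first relation. We check that they are Green's functions. Since $(s^2)'=c$, $c'=-\kappa/2$ and $\lambda_{d+2}=\lambda_d+\kappa d$, the derivative of \eqref{radial} is the same equation in dimension $d+2$. By \eqref{base} and \eqref{base0},
\[
G_{d+2}\sim\frac{\Gamma(d/2)}{4\pi^{1+d/2}}\,t^{-d/2},\qquad t\to0 .
\]
Hence $\Phi_d=2\pi|\sS^{d-1}|s^dG_{d+2}\to1$.

On the sphere, $G_1$ and $G_2$ are analytic in $t$ at $t_{\max}$, and so are their derivatives. In the Euclidean case all $G_d$ decay exponentially in $r$. In the hyperbolic case, for large $t$, $G_d$ is $t^{\frac{1-d}2-\beta R}$ times an analytic function of $1/t$; this holds for $d=1,2$ and is preserved by the recursion. In each case we obtain the required behavior at $t_{\max}$, as well as $G_d\Phi_d\to0$.

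The second relation follows from $d\,|\sS^{d+1}|=2\pi|\sS^{d-1}|$. The third is a restatement of \eqref{radial}.
\end{proof}

\subsection{Expansion at the diagonal}

Differentiating \eqref{base} we obtain
\begin{equation}\label{expG}
G_d=\sum_kg_{d,k}\,t^{-k}+b_d\ln t+a_d+o(1),\qquad t\to0,
\end{equation}
where $k$ runs over the positive numbers among $\frac d2-1,\frac d2-2,\dots$. The expansion is locally uniform in $z$, so it may be differentiated in $z$.

By \eqref{three}, $\Phi_d'=\frac{z-\lambda_d}{2(d-2)}\Phi_{d-2}$ for $d\geq3$. We integrate this repeatedly, using $\Phi_d(0)=1$, $\Phi_1=1+\cO(\sqrt t)$ and $\Phi_2=1+\cO(t\ln t)$. The result is
\begin{equation}\label{expPhi}
\Phi_d=\sum_{0\leq j<d/2}\phi_{d,j}\,t^j+\cO(t^{d/2}\ln t),\qquad
\phi_{d,j}=\frac1{j!}\prod_{i=1}^{j}\frac{z-\lambda_{d+2-2i}}{2(d-2i)},
\end{equation}
where $j$ runs over integers.

We will use the following consequences of the definitions and of $\psi(w+1)=\psi(w)+1/w$:
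\begin{equation}\label{rec}
2\pi d\,C_{d+2}=C_d,\qquad
\Psi_{d+2}=\Psi_d-\frac{\kappa(d-1)}{z-\lambda_d}\quad(\text{even }d).
\end{equation}

\begin{lemma}\label{lem:coef}
$g_{d,k}$ is a polynomial in $z$ of degree $\leq\frac d2-1-k$. For odd $d$ we have $b_d=0$ and $a_d=-\Sigma_d$. For even $d$,
\begin{gather}
b_d=-C_dP_d,\qquad a_d=-C_dP_d\big(\Psi_d-\ln4-\psi(1)-\psi(\tfrac d2)\big),\label{ab}\\
g_{d,k}\,\phi_{d,k}=\frac{C_dP_{d+2}}{k\,(z-\lambda_{d-2k})},\qquad k=1,\dots,N.\label{gphi}
\end{gather}
\end{lemma}

\begin{proof}
For $d\geq3$, \eqref{three} shows that $G_d$ is a constant multiple of $s^{2-d}\Phi_{d-2}$. Since $\deg\phi_{d-2,j}=j$, this gives the bound on the degree of $g_{d,k}$.

Next, rewrite \eqref{radial} as
\[
(z-\lambda_d)G_d=\pi\big((4t-\kappa t^2)\partial_t+2d-\kappa d\,t\big)G_{d+2},
\]
and compare the coefficients of $\ln t$ and of $1$. On the right only the terms $-\frac{b_d}{\pi t}+b_{d+2}\ln t+a_{d+2}$ of $G_{d+2}$ contribute. We find
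\begin{align*}
(z-\lambda_d)\,b_d&=2\pi d\,b_{d+2},\\
(z-\lambda_d)\,a_d&=2\pi d\,a_{d+2}+4\pi b_{d+2}+\kappa(d-1)b_d .
\end{align*}
For odd $d$, \eqref{base0} and \eqref{rec} now give $b_d=0$ and $a_d=-\Sigma_d$. For even $d$ they give $b_d=-C_dP_d$, and the second equation becomes
\[
\frac{a_{d+2}}{b_{d+2}}=\frac{a_d}{b_d}-\frac2d-\frac{\kappa(d-1)}{z-\lambda_d}.
\]
Together with \eqref{base0} and \eqref{rec} this proves \eqref{ab}.

Finally, let $d$ be even. In $G_d=(-\partial_t/\pi)^kG_{d-2k}$ the power $t^{-k}$ arises only from $b_{d-2k}\ln t$. Using also \eqref{expPhi} and \eqref{rec}, we get
\[
g_{d,k}=\frac{(k-1)!}{\pi^k}\,C_{d-2k}P_{d-2k},\qquad
\phi_{d,k}=\frac{\pi^k}{k!}\,\frac{C_d}{C_{d-2k}}\,\frac{P_{d+2}}{P_{d+2-2k}} .
\]
Their product is \eqref{gphi}.
\end{proof}

\section{Self-energies}\label{sec:self}

In this section we prove Theorem~\ref{thm:main}.

\subsection{Point splitting}

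By Lemma~\ref{lem:coef}, the functions $g_{d,k}$, $b_d$ and $a_d+\Sigma_d$ are polynomials of degree $\leq\frac{d-2}2$. Applying $\partial_z^n$ to \eqref{expG} we obtain part 1.

\subsection{Minimal subtraction}

For $d\leq2$ the function $G_d^2v_d$ is integrable. For $d\geq3$ it equals $G_d\Phi_{d-2}/(2d-4)$. By \eqref{expG} and \eqref{expPhi}, this is a linear combination of the terms $g_{d,k}\phi_{d-2,j}t^{j-k}$, up to $\cO(\ln t)$. Such a term is non-integrable only if $j-k\leq-1$. Then its coefficient has degree $\leq\frac d2-2<N$. This proves part 2.

We turn to part 3. By \eqref{three},
\[
(G_d\Phi_d)'=(z-\lambda_d)\,v_dG_d^2-2\pi d\,v_{d+2}G_{d+2}^2 .
\]
Integrating from $t$ to $t_{\max}$ gives $2\pi d\,J_{d+2}=(z-\lambda_d)J_d+G_d\Phi_d$. Taking constant terms, we arrive at the recursion on which the proof rests:
\begin{equation}\label{key}
2\pi d\,\sigma_{d+2}=(z-\lambda_d)\,\sigma_d+[G_d\Phi_d]_0 .
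\end{equation}
The last term is obtained by multiplying \eqref{expG} and \eqref{expPhi}. The remainder in \eqref{expPhi} contributes $o(1)$.

\paragraph{Dimensions $1$ and $2$.}
Here $G_d(z;\cdot,x)$ is square integrable. It depends continuously on $x$ in $L^2$, because it is the translate of a fixed function by an isometry. Letting $x\to x_0$ in the resolvent identity and using part 1, we get
\[
\sigma_d=\lim_{r\to0}\partial_zG_d=-\partial_z\Sigma_d .
\]
This is part 3 for $d=1,2$.

\paragraph{Odd dimensions.}
The exponents $k$ in \eqref{expG} are half-integers and the exponents $j$ in \eqref{expPhi} are integers. Hence $[G_d\Phi_d]_0=a_d=-\Sigma_d$. If $\sigma_d=-\partial_z\Sigma_d$, then \eqref{key} gives
\[
2\pi d\,\sigma_{d+2}=-\partial_z\big((z-\lambda_d)\Sigma_d\big)=-2\pi d\,\partial_z\Sigma_{d+2}.
\]

\paragraph{Even dimensions.}
Let $d=2N+2$. Now $[G_d\Phi_d]_0=a_d+\sum_{k=1}^Ng_{d,k}\phi_{d,k}$. Set
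\[
\tau_N:=\frac{\sigma_d}{C_dP_d},\qquad q_j:=\frac1{z-\mu_j},\qquad Q:=\frac{\partial_zP_d}{P_d}=\sum_{j<N}q_j .
\]
Divide \eqref{key} by $C_dP_{d+2}$ and insert \eqref{ab} and \eqref{gphi}. This gives
\begin{equation}\label{incr}
\tau_{N+1}-\tau_N=\big(\psi(1)+\psi(N+1)+\ln4-\Psi_d\big)q_N+\sum_{j<N}\frac{q_j}{N-j}.
\end{equation}
The claim \eqref{even} says that
\[
\tau_N=-\partial_z\Psi_d-(\Psi_d-\ln4)Q+\pi_d/P_d .
\]
Put $f:=\kappa(2N+1)q_N$, so that $\Psi_{d+2}=\Psi_d-f$ and $\partial_zf=-fq_N$. When $N$ increases by one, the three terms on the right increase, respectively, by
\begin{gather*}
-fq_N,\qquad -(\Psi_d-\ln4)q_N+fQ+fq_N,\\
\big(\psi(1)+\psi(N+1)\big)q_N+\sum_{j<N}\frac{q_j}{N-j}-fQ .
\end{gather*}
These add up to \eqref{incr}. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Flat limit}\label{sec:flat}

In this section we prove Theorem~\ref{thm:flat}. Implicit constants depend only on $d$ and $\delta$.

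\subsection{Self-energies}

We have $\lambda_d/z=\cO((\beta R)^{-2})$, and $\theta-1$ is exponentially small in $|\beta|R$. For even $d$, \eqref{psi} gives $\Psi_d=2\ln\beta+\cO(\frac1{\beta R})$. Inserting this in \eqref{Sigma} proves part 2.

Part 3 follows from parts 1 and 2, since $G_d^0$ is continuous for $r>0$. The second equality in \eqref{flatG} follows from the first. It remains to prove the first.

\subsection{Green's functions}

By scaling we may assume $R=1$. For $d=1$ the claim is immediate: on the hyperbolic line $G_1=G_1^0$, and on the circle
\[
G_1=G_1^0\,\frac{1+\e^{-2\beta(\pi-r)}}{1-\e^{-2\pi\beta}} .
\]

Let $d\geq2$ and $p:=\frac{d-3}2$. Let $L:=\pi$ on the sphere and $L:=\infty$ otherwise. Equation \eqref{radial} says that $s^{p+1}G_d$ solves
\begin{equation}\label{liou}
\partial_r^2V=\Big(\beta^2+\frac{p(p+1)}{s(r)^2}\Big)V .
\end{equation}

\begin{lemma}\label{lem:int}
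For $\Re\beta>\max(2,p)$ and in all three geometries, the function
\[
V(r):=\e^{-\beta r}\int_0^{L-r}y^p\,\e^{-2\beta u}\,\dd u,\qquad y:=\frac{s(u)\,s(r+u)}{s(r)},
\]
is a constant multiple of $s^{p+1}G_d$.
\end{lemma}

\begin{proof}
Put $\xi:=r+u$. Then $y^{-1}=\frac cs(u)-\frac cs(\xi)$. Since $\partial_r(c/s)=-s^{-2}$, we obtain
\[
\partial_u\partial_\xi\,y^p=-p(p+1)\,s(r)^{-2}y^p .
\]
In the variables $r=\xi-u$ and $\tilde r=\xi+u$ we have
\[
\partial_u\partial_\xi=\partial_{\tilde r}^2-\partial_r^2,\qquad
V=\frac12\int_r^{2L-r}y^p\e^{-\beta\tilde r}\,\dd\tilde r .
\]
Regard $p$ for a moment as a free parameter. If $2<\Re p<\Re\beta$, two integrations by parts give \eqref{liou}, with no boundary terms. By analyticity in $p$, \eqref{liou} holds for $-1<\Re p<\Re\beta$ in the sense of distributions, and hence classically.

If $L=\infty$, then $V$ decays exponentially. On the sphere $V=\cO((\pi-r)^{p+1})$ as $r\to\pi$. In each case the solutions with this property form a one-dimensional space, which contains $s^{p+1}G_d$.
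\end{proof}

We compare $V$ with its Euclidean version $V_0$, in which $y$ is replaced by $y_0=u(r+u)/r$. Let $\beta_1:=\Re\beta\geq|\beta|\sin\delta$. We claim that for large $|\beta|$
\begin{equation}\label{diff}
\big|\e^{\beta r}(V-V_0)\big|\lesssim\frac1{|\beta|}\int_0^\infty y_0^p\,\e^{-\beta_1u}\,\dd u .
\end{equation}
With $\ell(r):=\ln(s(r)/r)$ we have
\[
\ln(y/y_0)=\ell(u)-\ell(0)+\ell(r+u)-\ell(r).
\]
In the hyperbolic case $\ell$ is Lipschitz on $[0,\infty[$. Therefore, for some constant $C$,
\begin{equation}\label{lip}
|y^p-y_0^p|\,\e^{-2\beta_1u}\lesssim u\,\e^{Cu}\,y_0^p\,\e^{-2\beta_1u}\lesssim|\beta|^{-1}y_0^p\,\e^{-\beta_1u},
\end{equation}
which proves \eqref{diff}.

On the sphere $\ell$ is Lipschitz on $[0,\pi-\frac\delta2]$. So \eqref{lip} holds for $u\leq u_*:=\frac{\pi-r}2$, and it remains to bound the two integrals over $u>u_*$. Note that $u_*\geq\frac\delta2$. In $V_0$ we use $\e^{-2\beta_1u}\leq\e^{-\beta_1\delta/2}\e^{-\beta_1u}$. In $V$ we substitute $u\mapsto2u_*-u$, which preserves $y$ and brings us back to $[0,u_*]$. There $y^p\lesssim y_0^p$ and $\e^{-2\beta_1(2u_*-u)}\leq\e^{-\beta_1\delta/2}\e^{-\beta_1u}$. Thus \eqref{diff} holds on the sphere as well.

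Now $\e^{\beta r}V_0=r^{p+1}h(\beta r)$, with $h$ as in \eqref{h}. The integral in \eqref{diff} equals $r^{p+1}h(\beta_1r/2)$. In the sector $|\arg w|\leq\frac\pi2-\delta$ the function $h$ has no zeros, and it behaves like a power or a logarithm at $0$ and at $\infty$. Hence $h(\frac12\Re w)\lesssim|h(w)|$ in this sector. We conclude that $V=V_0(1+\cO(\beta^{-1}))$, uniformly in $r$.

By Lemma~\ref{lem:int}, there is a number $D$ independent of $r$ such that
\[
\Big(\frac sr\Big)^{p+1}\frac{G_d}{G_d^0}=D\,\big(1+\cO(\beta^{-1})\big).
\]
The left-hand side tends to $1$ as $r\to0$. So $D=1+\cO(\beta^{-1})$, and \eqref{flatG} follows.\qed

\section{Poles of Green's functions on the sphere}\label{sec:poles}

In this section we prove Theorem~\ref{thm:poles}. The formulas of Section~\ref{sec:green} continue meromorphically to all $z\in\mathbb C$. Write $z=w/R^2$ and $w=\zeta^2$. For odd $d$ we have $\Psi_d=\pi R\cot(\pi\zeta)/\zeta$. For even $d$,
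\[
\Psi_d=\psi(\tfrac{d-1}2+\zeta)+\psi(\tfrac{d-1}2-\zeta)-2\ln R .
\]
In the odd case the zeros of $P_d$ cancel the poles of $\Psi_d$ at $\zeta=0,\dots,\frac{d-3}2$. Thus in both cases $\Sigma_d$ has simple poles at $w=\omega^2$ and no others. Part 2 can be read off these formulas.

\subsection{Residues}

Let $\pp$ be the spectral projection of $H_d$ for the eigenvalue $\omega^2/R^2$. Its kernel is smooth, and $-\pp(x,x')$ is the residue of $G_d$. Take residues in \eqref{expG}, using Lemma~\ref{lem:coef}, and let $t\to0$. We find that the residue of $\Sigma_d$ is
\[
\pp(x_0,x_0)=\rho_l/R^d .
\]
Comparison with the above formulas for $\Psi_d$ gives \eqref{rho}. The residue of \eqref{krein} is therefore
\[
-\Big(\pp(x,x')-\frac{\pp(x,x_0)\pp(x_0,x')}{\pp(x_0,x_0)}\Big).
\]
The bracket is the projection onto the orthogonal complement of $\pp(\cdot,x_0)$ in the range of $\pp$.

Any other pole is a zero of the denominator in \eqref{krein}. Conversely, each zero is a pole, since $G_d(z;\cdot,x_0)\not\equiv0$. At a simple zero the residue is a multiple of $G_d(z;x,x_0)G_d(z;x_0,x')$. For $d\leq3$ and real $z$, the denominator has the derivative $-\|G_d(z;\cdot,x_0)\|^2$. This proves part 1.

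\subsection{Shifted poles}

For $d=1$ the zeros solve $\cot(\pi\zeta)/(2\zeta)=-\gamma/R$. The implicit function theorem gives
\[
\zeta=(l+\tfrac12)\Big(1+\frac{2\gamma}{\pi R}+\cO\big(\tfrac{\gamma^2}{R^2}\big)\Big),
\]
which is the first formula of part 3.

Let $d\geq2$, and from now on take $\Sigma_d$ and $P_d$ at radius $1$. The full self-energy at radius $R$, multiplied by $R^{d-2}$, is $\Sigma_d(w)+A(w)$, where
\[
A(w):=\begin{cases}
R^{d-2}\gamma(w/R^2),&\text{odd }d,\\
R^{d-2}\eta(w/R^2)-2C_dP_d(w)\ln(\e^\varepsilon R),&\text{even }d.
\end{cases}
\]
Put $\Lambda:=\ln(\e^\varepsilon R)$ if $d$ is even and $\eta=0$, and $\Lambda:=R^{d-2-2\nu}$ otherwise. In the latter case $2\nu\leq d-3$. So $\Lambda\to\infty$, and $A/\Lambda$ converges to a nonzero multiple of $P_d(w)$, resp.\ $w^\nu$. This limit does not vanish at $\omega^2$.

In a small disc around $\omega^2$ write $\Sigma_d(w)=\rho_l/(w-\omega^2)+S(w)$, with $S$ holomorphic. The equation to be solved is
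\[
\rho_l+(w-\omega^2)\big(A(w)+S(w)\big)=0 .
\]
Divide it by $\Lambda$ and apply the Hurwitz theorem. For large $R$ it has exactly one solution $w$ in the disc. This solution is simple, and it is real by the symmetry under complex conjugation. The equation shows that $w-\omega^2=\cO(\Lambda^{-1})$. Hence $A(w)=A(\omega^2)+\cO(1)$, and
\[
w=\omega^2-\frac{\rho_l}{A(\omega^2)}+\cO(\Lambda^{-2}).
\]
For odd $d$ this is the second formula of part 3. For $\eta=0$ it is the third, by \eqref{rho}. For $\eta\neq0$ it gives the fourth, because dropping the logarithmic term from $A$ changes $1/A(\omega^2)$ by $\cO(\Lambda^{-2}\ln R)$.\qed

\medskip
For $d=2,3$ the polynomial $A$ is a constant, and one can take $\Lambda=A$. The error in $E_l$ is then $\cO(R^{-2}A^{-2})$ as $|A|\to\infty$, uniformly in the parameter.

\appendix
\section{Special functions}\label{app}

The following facts are classical, and we refer to \cite{NIST}. Set
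\[
\mathcal F(a,b;\chi):=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\,{}_2F_1(a,b;a+b;\chi).
\]
For $0<\chi<1$ we have (\S15.8(ii))
\begin{equation}\label{Flog}
\mathcal F(a,b;\chi)=\sum_{n=0}^\infty\frac{(a)_n(b)_n}{n!^2}\big(2\psi(n+1)-\psi(a+n)-\psi(b+n)-\ln(1-\chi)\big)(1-\chi)^n .
\end{equation}
The Macdonald function $K_0$ has the expansion (\S10.31)
\begin{equation}\label{Klog}
K_0(w)=\sum_{n=0}^\infty\frac{(w/2)^{2n}}{n!^2}\Big(\psi(n+1)-\ln\frac w2\Big).
\end{equation}
For $\alpha=p+\frac12\geq0$ and $\Re w>0$ (\S10.32),
\begin{equation}\label{h}
h(w):=\int_0^\infty(u+u^2)^p\,\e^{-2wu}\,\dd u=\frac{\Gamma(p+1)}{\sqrt\pi}\,\frac{\e^{w}K_\alpha(w)}{(2w)^{\alpha}} .
\end{equation}
In this half-plane $K_\alpha$ has no zeros (\S10.42). It satisfies $K_\alpha(w)\sim\sqrt{\pi/(2w)}\,\e^{-w}$ at infinity. At zero, $K_\alpha(w)\sim\frac12\Gamma(\alpha)(2/w)^\alpha$ for $\alpha>0$, and $K_0(w)\sim-\ln w$ (\S\S10.25, 10.30).

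Finally, for fixed $a$ and $w\to\infty$ with $|\arg w|\leq\pi-\delta$ (\S5.11),
\begin{equation}\label{psi}
\psi(a+w)=\ln w+\cO(1/w).
\end{equation}

\begin{thebibliography}{99}

\bibitem{BCVZ} A.~A. Bytsenko, G. Cognola, L. Vanzo, S. Zerbini, Quantum fields and extended objects in space-times with constant curvature spatial section, Phys. Rep. 266 (1996); arXiv:hep-th/9505061.

\bibitem{CDD} H.~S. Cohl, T.~H. Dang, T.~M. Dunster, Fundamental solutions and Gegenbauer expansions of Helmholtz operators in Riemannian spaces of constant curvature, SIGMA 14 (2018), 136; arXiv:1803.07149.

\bibitem{DM} E.~B. Davies, N. Mandouvalos, Heat kernel bounds on hyperbolic space and Kleinian groups, Proc. London Math. Soc. 57 (1988), 182--208.

\bibitem{DGR} J. Derezi\'nski, C. Ga\ss, B. Ruba, Point potentials on Euclidean space, hyperbolic space and sphere in any dimension, Ann. Henri Poincar\'e; arXiv:2403.17583.

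\bibitem{DGRint} J. Derezi\'nski, C. Ga\ss, B. Ruba, Generalized integrals of Macdonald and Gegenbauer functions, Contemp. Math. 819 (2025); arXiv:2304.06515.

\bibitem{DGRshort} J. Derezi\'nski, C. Ga\ss, B. Ruba, Generalized integrals and point interactions, arXiv:2311.03135.

\bibitem{IOM} A. Intissar, M.~V. Ould Moustapha, Z. Mouhcine, An integral transform connecting spherical analysis on harmonic NA groups to that of odd dimensional real hyperbolic spaces, arXiv:1708.03160.

\bibitem{NIST} F.~W.~J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{WW} E.~T. Whittaker, G.~N. Watson, A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927.

\bibitem{YZ} C. Yu, F. Zhao, Heat kernel recurrence on space forms and applications, arXiv:1807.05708.

\end{thebibliography}
\end{document}
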